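\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\E{\mathcal E}
\def\H{\mathcal H}
\def\Net{\mathcal N}
\def\e{\varepsilon}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\mres}{\mathbin{\vrule height 1.6ex depth 0pt width
0.13ex\vrule height 0.13ex depth 0pt width 1.3ex}}

\begin{document}

\title[Regularity of one-dimensional Brakke flows]{A short proof of the regularity theorem\\ for one-dimensional Brakke flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim and Tonegawa proved that, at almost every time, their Brakke flow in the plane is locally a finite union of $W^{2,2}$ curves meeting at angles of 0, 60 or 120 degrees. We give a short proof of this theorem and of its versions for two phases and for tangent flows. Mollifying the phases of the approximate flow turns their boundaries into smooth networks, and a determinant inequality bounds the number of junctions. The theorem then follows by passing to the limit in finitely many curves.
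\end{abstract}

\maketitle

\section{Introduction}

Curves in the plane move by mean curvature flow (MCF) when their normal velocity equals their curvature. If they separate several phases, as grain boundaries do, they meet at junctions, and edges or whole grains may disappear in finite time. Brakke's varifold formulation \cite{Brakke} allows the motion to continue through such events.

Kim and Tonegawa \cite{KT17} constructed a non-trivial Brakke flow for all time from any closed rectifiable hypersurface that disconnects the space and has at most exponential measure growth. In \cite{KT20} they found that, in the plane, this flow has much more structure than the definition requires: \emph{at almost every time it is locally a finite union of $W^{2,2}$ curves whose directions at any common point differ by multiples of 60 degrees.} A static right-angled cross is a Brakke flow without this property, so a proof has to use the approximation scheme.

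The present paper gives a shorter proof of this result (Theorem \ref{main}), of its two-phase version (Theorem \ref{two}), and of its extension to tangent flows (Theorem \ref{tangent}). From the scheme we take only the definitions and the basic energy estimate of \cite{KT17}. No result of \cite{KT20} is used.

We mention some related work. Classical solutions with triple junctions go back to Bronsard--Reitich \cite{BR}, and Ilmanen--Neves--Schulze \cite{INS} started the flow from more general junctions. Limits of networks in which edges collapse are studied in \cite{MNPS}. Tonegawa--Wickramasekera \cite{TW} proved regularity of Brakke flows near a triple junction of unit density, and Allard--Almgren \cite{AA} described stationary one-dimensional varifolds. The only earlier proof of Theorem \ref{main} known to us is the original one. It identifies blow-ups of the approximate flow by proving that they are stationary, integral, of unit density and two-sided. It then patches short segments into graphs, and finally follows these graphs from junction to junction near each singular point. It relies on \cite{AA}, the monotonicity formula, and Allard's rectifiability and regularity theorems \cite{Allard}. None of these results is needed here.

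The idea of the proof is as follows. At a fixed time, the flow is a limit of boundaries $\Gamma_j$ of partitions. These almost minimize length below the scale $j^{-2}$, and their curvature, smoothed at a scale $\e_j$, is bounded in $L^2$. We work at an intermediate scale $\rho_j$. A comparison on one well-chosen circle and a calibration show that, at this scale, the partition looks like one phase, two half-planes, or three equal sectors. We then mollify the characteristic functions of the phases and assign each point to the largest. The interface is a smooth network by the inverse function theorem, so nothing has to be patched. The first variation controls the turning of its edges. Each junction contributes a fixed amount to the integral of the determinant of the mollified tangent projection, and that integral is bounded in terms of mass and first variation. Thus locally there are only boundedly many edges, and each converges to a $W^{2,2}$ curve or to a point.

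Several ingredients have earlier sources. From \cite{KT17,KT20} come the use of an intermediate scale, the removal of stray pieces by radial retractions, and the estimate of turning by a test function around an arc. Comparison with Steiner trees is classical for almost minimal curves; see \cite{Morgan}. The calibration is a paired calibration in the sense of Lawlor--Morgan \cite{LM}. Mollifying and selecting the largest phase is the thresholding step of Merriman--Bence--Osher \cite{MBO}. The determinant inequality is the planar case of a theorem of Serre \cite{Serre18}, who also used it to estimate the nodes of graphs of colliding particles \cite{Serre21}. Related inequalities for planar vector fields, going back to Alberti, are treated in \cite{DP}. We include an elementary proof of the case we need.

Section \ref{Main} states the results. Section \ref{Pre} recalls the scheme and proves three inequalities. Section \ref{Small} describes the partitions at the scale $\rho_j$ and defines the networks, and Section \ref{Large} gives uniform estimates for them. Section \ref{Pr} passes to the limit, and Section \ref{Final} comments on the scope of the argument.

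\section{Main results}\label{Main}

Points of $\R^2$ are written $z=(x,y)$. The closed and open discs are $B_r(z)$ and $U_r(z)$, with the center omitted if it is the origin. The closed $s$-neighborhood of a set $A$ is $(A)_s$.

Let $\Omega\in C^2(\R^2)$ satisfy $0<\Omega\le1$, $|\nabla\Omega|\le c_1\Omega$ and $\|\nabla^2\Omega\|\le c_1\Omega$ for a constant $c_1$. Let $\Gamma_0\subset\R^2$ be closed and countably $1$-rectifiable with $\int_{\Gamma_0}\Omega\,d\H^1<\infty$, and write $\R^2\setminus\Gamma_0$ as a disjoint union of $N\ge2$ non-empty open sets. Throughout, $\{V_t\}_{t\ge0}$ is a Brakke flow constructed from these data in \cite[Theorem 3.2]{KT17}, and $\|V_t\|$ is the weight measure of $V_t$.

\begin{defi}\label{regular}
Let $\beta\in\{\pi/3,\pi\}$. A Radon measure $\mu$ on an open subset of $\R^2$ is \emph{$\beta$-regular} if the following holds at every point of $\spt\mu$. After moving the point to the origin and rotating, there are $r>0$, integers $k_R,k_L\ge1$ and functions
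\[
f_{1,R}\le\dots\le f_{k_R,R}\ \text{ in }W^{2,2}([0,r]),\qquad
f_{1,L}\le\dots\le f_{k_L,L}\ \text{ in }W^{2,2}([-r,0]),
\]
all vanishing at $0$, such that:
\begin{itemize}
\item[(a)] their derivatives at $0$ belong to $\{0,\pm\sqrt3\}$ if $\beta=\pi/3$, and are $0$ if $\beta=\pi$;
\item[(b)] the unit tangents at the origin, pointing into the graphs, have sum zero:
\[
\sum_{i=1}^{k_R}\frac{(1,f_{i,R}'(0))}{\sqrt{1+f_{i,R}'(0)^2}}
-\sum_{i=1}^{k_L}\frac{(1,f_{i,L}'(0))}{\sqrt{1+f_{i,L}'(0)^2}}=0;
\]
\item[(c)] on $B_r$ we have $\mu=\sum_{i=1}^{k_R}\H^1\mres{\rm graph}\,f_{i,R}+\sum_{i=1}^{k_L}\H^1\mres{\rm graph}\,f_{i,L}$.
\end{itemize}
\end{defi}

The following are Theorems 2.2, 2.3 and 2.4 of \cite{KT20}. The first is the main theorem.

\begin{thm}\label{main}
For almost every $t\ge0$, the measure $\|V_t\|$ is $\pi/3$-regular.
\end{thm}

\begin{thm}\label{two}
If $N=2$, then $\|V_t\|$ is $\pi$-regular for almost every $t\ge0$. In particular, $k_R=k_L$ and all curves through a point are tangent there.
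\end{thm}

\begin{thm}\label{tangent}
The conclusion of Theorem \ref{main}, and that of Theorem \ref{two} if $N=2$, also holds for every tangent flow of $\{V_t\}$.
\end{thm}

\section{Preliminaries}\label{Pre}

\subsection{The approximate MCF}
We recall definitions from \cite[Section 4]{KT17}. An \emph{open partition} is a family $\E=\{E_1,\dots,E_N\}$ of disjoint, possibly empty, open sets, called \emph{phases}, whose \emph{boundary} $\Gamma=\R^2\setminus\bigcup_iE_i=\bigcup_i\partial E_i$ is countably $1$-rectifiable and satisfies $\int_\Gamma\Omega\,d\H^1<\infty$. A Lipschitz map $f:\R^2\to\R^2$ with $\sup|f(z)-z|<\infty$ is \emph{admissible} if the sets $\tilde E_i={\rm int}\,f(E_i)$ are disjoint and
\[
\tilde\Gamma:=\R^2\setminus\textstyle\bigcup_i\tilde E_i\subset f(\Gamma).
\]
Let $\mathcal A_j$ consist of the $\phi\in C^2(\R^2)$ with $0\le\phi\le\Omega$, $|\nabla\phi|\le j\phi$ and $\|\nabla^2\phi\|\le j\phi$. Let ${\bf E}(\E,j)$ consist of the admissible maps such that
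\[
\sup|f(z)-z|\le j^{-2},\qquad \mathcal L^2(E_i\triangle\tilde E_i)\le j^{-1},\qquad
\int_{\tilde\Gamma}\phi\,d\H^1\le\int_\Gamma\phi\,d\H^1
\]
for all $i$ and all $\phi\in\mathcal A_j$. Put
\[
D_j(\E)=\sup_{f\in{\bf E}(\E,j)}\Big(\int_\Gamma\Omega\,d\H^1-\int_{\tilde\Gamma}\Omega\,d\H^1\Big)\ge0.
\]
This quantity is denoted by $-\Delta_j\|\partial\E\|(\Omega)$ in \cite{KT17}.

We write $S$ for the orthogonal projection onto the approximate tangent line of the rectifiable set under consideration. The smoothing kernel $\Phi_\e$ of \cite{KT17} is a truncated Gaussian. It is smooth, radial, non-negative and supported in $B_1$, with $\int\Phi_\e=1$ and $\int|z|\Phi_\e\le C\e$. Given $\E$ and $\e$, set
\[
H(z)=\int_\Gamma S(\hat z)\nabla\Phi_\e(\hat z-z)\,d\H^1(\hat z),\qquad
w=\Phi_\e*(\H^1\mres\Gamma)+\e\Omega^{-1}.
\]
The flow $V_t$ is defined as a limit of approximate flows with the following properties \cite[Propositions 6.1 and 6.4, p.~83, and Section 9]{KT17}.

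\begin{prop}\label{scheme}
For $j$ in an infinite subset of $\mathbb N$, there are numbers $0<\e_j<j^{-6}$ and $0<\Delta t_j\le\e_j^{23}$ and open partitions $\E_j(t)$, $0\le t\le j$, with boundaries $\Gamma_j(t)$, such that $\H^1\mres\Gamma_j(t)\to\|V_t\|$ as Radon measures for almost every $t$ and, for all $T<\infty$,
\[
\limsup_{j\to\infty}\int_0^T\Big(\int_{\R^2}\frac{|H_j|^2}{w_j}\,\Omega\,dz+\frac{D_j(\E_j(t))}{\Delta t_j}\Big)\,dt<\infty.
\]
Here $H_j$ and $w_j$ are formed from $\E_j(t)$ and $\e_j$.
\end{prop}

By Fatou's lemma, for almost every $t$ the expression in parentheses is bounded along a subsequence. Fix such a time and subsequence, and omit $t$. Write $\E_j=\{E_{j,i}\}$, $\mu_j=\H^1\mres\Gamma_j$ and $\mu=\|V_t\|$. Since we may translate all the data, including $\Omega$, it suffices to prove the regularity of $\mu$ in $U_1$. With $\lambda_j=\chi_{B_3}|H_j|^2w_j^{-1}\,dz$, we have
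\begin{equation}\label{bounds}
\mu_j\to\mu,\qquad \mu_j(B_4)+\lambda_j(\R^2)\le C,\qquad D_j(\E_j)\le C\Delta t_j.
\end{equation}
From now on $j$ is large and constants $C$ are independent of $j$. The symbol $o(1)$ denotes a quantity tending to zero as $j\to\infty$, uniformly in the points, arcs and test functions involved.

Our working scale is $\rho=\rho_j=\e_j^{2/5}$. It satisfies
\begin{equation}\label{scales}
j^2\rho\to0,\qquad \e_j\rho^{-2}\to0,\qquad \Delta t_j\,\rho^{-3}\to0.
\end{equation}
Fix a smooth radial function $\eta\ge0$ with $\int\eta=1$ and $\spt\eta=B_1$, whose radial derivative is negative for $0<|z|<1$. Put $\eta_s(z)=s^{-2}\eta(z/s)$.

\subsection{Three inequalities}
The scheme enters the proof only through the next two lemmas. A \emph{cell} is a bi-Lipschitz image of a closed disc. For instance, a closed Jordan domain bounded by finitely many segments and circular arcs, without cusps, is a cell.

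\begin{lem}\label{compare}
Let a closed disc $B\subset B_3$ of radius $r\le j^{-2}/2$ be a finite union of cells $W_a$ with disjoint interiors. For each $a$, choose a phase $E_{j,i(a)}$ that meets ${\rm int}\,W_a$, and set
\[
K=\bigcup_{a\ne b}(W_a\cap W_b)\ \cup\ \bigcup_a\big((W_a\cap\partial B)\setminus E_{j,i(a)}\big).
\]
Then $\mu_j(B)\le e^{2jr}\H^1(K)+C\Delta t_j$.
\end{lem}

\begin{proof}
We omit $j$ from $E_{j,i}$ and $\Gamma_j$. Identify each $W_a$ with $B_1$ by a bi-Lipschitz map under which some $B_\delta$, $0<\delta<1$, corresponds to a subset of $E_{i(a)}$. In these coordinates define $f(z)=z/\max\{|z|,\delta\}$ on $W_a$. This map fixes $\partial W_a$, so it extends by the identity to a Lipschitz map of $\R^2$. It is proper and surjective, and its fibers are connected.

We check that $f$ is admissible. If $z\notin f(\Gamma)$, the fiber over $z$ lies in a single phase $E_i$. Hence $z$ belongs to the open set $\R^2\setminus f(\R^2\setminus E_i)\subset f(E_i)$, and $z\in\tilde E_i$. For the same reason, $f(E_i)\cap f(E_k)\subset f(\Gamma)$ if $i\ne k$. As $f(\Gamma)$ has area zero, the open set $\tilde E_i\cap\tilde E_k$ is empty.

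The partition is unchanged outside $B$. Each point of $B\setminus K$ lies in just one cell $W_a$ and has a neighborhood contained in $W_a\cup(E_{i(a)}\setminus B)\subset f(E_{i(a)})$. Thus $\tilde\Gamma\cap B\subset K$.

We may assume that $\theta:=\mu_j(B)-e^{2jr}\H^1(K)$ is positive. Every $\phi\in\mathcal A_j$ satisfies $\max_B\phi\le e^{2jr}\min_B\phi$, so
\[
\int_\Gamma\phi\,d\H^1-\int_{\tilde\Gamma}\phi\,d\H^1\ge\theta\min_B\phi\ge0.
\]
Since also $2r\le j^{-2}$ and $\pi r^2\le j^{-1}$, we have $f\in{\bf E}(\E_j,j)$. For $j\ge c_1$ we may take $\phi=\Omega$, and \eqref{bounds} gives $\theta\le C\Delta t_j$.
\end{proof}

\begin{lem}\label{flux}
Let $\psi=\eta_\rho*\phi$, where $\phi$ is a Borel function with $|\phi|\le\chi_{B_2}$. Then
\[
\Big|\int S\nabla\psi\,d\mu_j\Big|^2\le\lambda_j(\spt\psi)\,\mu_j(\spt\psi)+o(1).
\]
\end{lem}

\begin{proof}
We have $|\psi|\le1$, $|\nabla\psi|\le C\rho^{-1}$ and $\|\nabla^2\psi\|\le C\rho^{-2}$. Any Lipschitz function $g$ supported in $B_3$ satisfies $\int|g-\Phi_{\e_j}*g|\,d\mu_j\le C\e_j\,{\rm Lip}\,g$. Taking $g=\nabla\psi$ and $g=|\psi|$, and using \eqref{scales}, we get
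\[
\int S\nabla\psi\,d\mu_j=\int\psi H_j\,dz+o(1),\qquad
\int|\psi|\,w_j\,dz\le\mu_j(\spt\psi)+o(1).
\]
The claim follows from the Cauchy--Schwarz inequality and \eqref{bounds}.
\end{proof}

The third inequality is a case of Serre's theorem \cite{Serre18}. The divergence of a matrix is taken row by row.

\begin{lem}\label{det}
If $A$ is a smooth field of symmetric positive semidefinite $2\times2$ matrices on $B_2$, then, with an absolute constant $C$,
\[
\int_{B_{3/2}}\det A\,dz\le C\Big(\int_{B_2}\big(|A|+|\dv A|\big)\,dz\Big)^2.
\]
\end{lem}

\begin{proof}
After multiplying by a cutoff, it suffices to bound $\int\det A$ by $C\|\dv A\|_{L^1}^2$ for $A$ compactly supported in $\R^2$. Let $X$ and $Y$ be the rows of $A$, so that $X_1\ge0$ and $Y_2\ge0$. Put $G=(2\pi)^{-1}\log|z|$, $p=G*\curl X$ and $q=G*\curl Y$. Inserting $X=\nabla(G*\dv X)+(-\partial_yp,\partial_xp)$ into $\det A=X_1Y_2-X_2Y_1$ and integrating by parts gives
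\begin{equation}\label{detid}
\int\det A=\int(p\dv Y-q\dv X).
\end{equation}
Fix $z_0$ and a vertical half-line $\ell$ starting there. Let $\vartheta\in(-\pi,\pi)$ be the polar angle about $z_0$, normalized to jump across $\ell$. Two integrations by parts give
\[
2\pi p(z_0)=-\int X\cdot\nabla\vartheta=\int\vartheta\dv X\pm2\pi\int_\ell X_1\,d\H^1.
\]
Since $X_1\ge0$, the last integral lies between $0$ and the flux of $X$ through the whole vertical line, which is at most $\|\dv X\|_{L^1}$. Hence $|p|\le\frac32\|\dv X\|_{L^1}$. A horizontal half-line gives $|q|\le\frac32\|\dv Y\|_{L^1}$, and \eqref{detid} finishes the proof.
\end{proof}

\section{Small scale structure of the approximate flow}\label{Small}

A \emph{model} is a family $\{M_1,\dots,M_N\}$ of open sets whose non-empty members are the whole plane, or two complementary half-planes, or three disjoint sectors of angle $2\pi/3$ with a common vertex. Its boundary $\Sigma$ is accordingly empty, a line, or three half-lines. The third case requires $N\ge3$.

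\begin{thm}\label{blow}
Let $z_j\in B_2$ and $F_j(z)=(z-z_j)/\rho_j$. There are a subsequence and a model such that
\[
\chi_{F_j(E_{j,i})}\to\chi_{M_i}\ \text{ in }L^1_{loc}(\R^2),\qquad
S\,\H^1\mres F_j(\Gamma_j)\to S\,\H^1\mres\Sigma
\]
as matrix-valued Radon measures. Taking traces, $\H^1\mres F_j(\Gamma_j)\to\H^1\mres\Sigma$.
\end{thm}

\begin{proof}
Write $E_i$ and $\Gamma$ for $F_j(E_{j,i})$ and $F_j(\Gamma_j)$, and put $m(r)=\H^1(\Gamma\cap B_r)$.

{\bf Step 1: competitors.}
For $r$ in a bounded range and $K$ as in Lemma \ref{compare}, that lemma and \eqref{scales} give
\begin{equation}\label{min}
m(r)\le(1+o(1))\H^1(K)+o(1).
\end{equation}
A single cell yields $m(r)\le2\pi r+o(1)$. The perimeter measure of $E_i$ is at most $\H^1\mres\Gamma$ \cite[Proposition 3.62]{AFP}. Thus, along a subsequence, the measures $S\,\H^1\mres\Gamma$ converge and $\chi_{E_i}\to\chi_{M_i}$ in $L^1_{loc}$ for some sets $M_i$. The family of models is compact in $L^1_{loc}$, so it suffices to show, for each fixed $R\ge1$, that these limits agree in $U_R$ with those of a model.

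Let $n(r)$ be the number of points of $\Gamma\cap\partial B_r$. The coarea inequality gives $\int_0^rn\le m(r)$. If $n(r)<\infty$, each component of $\partial B_r\setminus\Gamma$ lies in one phase. Let $P_r$ be the set of points of the circle where the phase changes, and let $k(r)=\#P_r\le n(r)$. Note that $k(r)\ne1$.

Suppose that $K\subset B_r$ is an embedded tree of segments whose set of leaves is $K\cap\partial B_r=P_r$. It cuts $B_r$ into cells, one for each arc of $\partial B_r\setminus P_r$. Assign to each cell the phase of its arc. The resulting set in Lemma \ref{compare} differs from $K$ by finitely many points, so \eqref{min} holds for $K$. If $k(r)=0$, it holds with $K=\emptyset$.

{\bf Step 2: a good circle.}
Call $r$ \emph{good} if $n(r)<\infty$ and $P_r$ is empty, has two points, or is the vertex set of an acute triangle. We claim that $(R,\Lambda R)$ contains a good radius for all large $j$, where $\Lambda$ is an absolute constant.

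If $n(r)<\infty$ and $r$ is not good, then $k(r)\ge3$ and two consecutive points $p,q\in P_r$ subtend an angle at most $\pi/2$. Join the origin to each point of $P_r$. Then replace the radii to $p$ and $q$ by the three segments joining $0,p,q$ to the point at distance $r/4$ on their bisector. These three segments have total length at most
\[
\frac r4+2r\sqrt{\frac{17}{16}-\frac{\sqrt2}4}<\frac{39}{20}\,r.
\]
We use this tree in \eqref{min} if $k(r)\le6$, and use $m(r)\le2\pi r+o(1)$ if $k(r)\ge7$. In both cases, with $\sigma=1/200$,
\[
m(r)\le(1-\sigma)\,r\,k(r)\le(1-\sigma)\,r\,n(r).
\]
Suppose that no radius in $(R,\Lambda R)$ is good, and put $I(r)=\int_R^rn$. Then $I\le(1-\sigma)rI'$ almost everywhere, so $r^{-1/(1-\sigma)}I(r)$ is non-decreasing. As $I(2R)\ge3R$, we obtain
\[
3R(\Lambda/2)^{1/(1-\sigma)}\le I(\Lambda R)\le m(\Lambda R)\le7\Lambda R,
\]
which is false for large $\Lambda$. This proves the claim.

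{\bf Step 3: calibration.}
Fix a good radius $r=r_j\in(R,\Lambda R)$. Let $K$ be the empty set, the chord joining $P_r$, or the three segments joining $P_r$ to its Fermat point, according as $k(r)=0,2$ or $3$. Adjacent arcs of $\partial B_r\setminus P_r$ have different phases. So $K$ is the part in $B_r$ of the boundary of a model $\{M_i'\}$ which agrees with $\{E_i\}$ on $\partial B_r$, except at finitely many points.

For the non-empty $M_i'$, choose vectors $\xi_i$ with sum zero such that $\xi_i-\xi_k$ is the unit normal to the common boundary of $M_i'$ and $M_k'$, pointing into $M_i'$. For one, two or three phases, these vectors have length $0$, $1/2$ or $1/\sqrt3$. Put $\xi_i=0$ if $M_i'$ is empty, and define $u=\sum_i\xi_i\chi_{E_i}$.

Let $\nu$ be a unit normal to $\Gamma$. At $\H^1$-almost every point of $\Gamma$, either no phase has a reduced boundary point, or exactly two do, with normals $\pm\nu$ \cite[Theorem 4.17]{AFP}. Hence
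\[
Du=d\otimes\nu\,\H^1\mres\Gamma,\qquad |d|\le1,
\]
where the jump $d$ is zero or of the form $\xi_i-\xi_k$. The functions $u$ and $\sum_i\xi_i\chi_{M_i'}$ have the same trace on $\partial B_r$. The divergence theorem therefore gives $\int_{\Gamma\cap U_r}d\cdot\nu\,d\H^1=\H^1(K)$, and by \eqref{min},
\begin{equation}\label{cal}
\int_{\Gamma\cap U_r}|d-\nu|^2\,d\H^1\le2\int_{\Gamma\cap U_r}(1-d\cdot\nu)\,d\H^1\le2\big(m(r)-\H^1(K)\big)\le o(1).
\end{equation}

{\bf Step 4: the limit.}
Along a further subsequence, the set $\mathcal I=\{i:M_i'\ne\emptyset\}$ is fixed and the $\xi_i$ converge. We keep the notation for their limits and put $u_\infty=\sum_i\xi_i\chi_{M_i}$. By \eqref{cal},
\begin{equation}\label{hess}
\nu\otimes\nu\,\H^1\mres\Gamma\to Du_\infty\quad\text{in }U_R.
\end{equation}
Thus $Du_\infty$ is symmetric and positive semidefinite, and $u_\infty=\nabla g$ for a convex function $g$ on $U_R$.

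If $i\notin\mathcal I$, then $|d|\le1/\sqrt3$ on the reduced boundary of $E_i$, so the perimeter of $E_i$ in $U_R$ tends to zero by \eqref{cal}. Hence $M_i\cap U_R$ is null or has full measure. In the latter case the limit is a one-phase model. Otherwise $\nabla g$ takes only the distinct values $\xi_i$, $i\in\mathcal I$. Being convex, $g$ is then a maximum of affine functions $\xi_i\cdot z+b_i$, and $M_i$ is the region where the $i$th one is largest. There are at most three gradients, at mutual distance one, so these regions form a model. In either case $Du_\infty=\nu\otimes\nu\,\H^1\mres\Sigma$ in $U_R$. Since $S=({\rm tr}\,\nu\otimes\nu)\,{\rm Id}-\nu\otimes\nu$, the theorem follows from \eqref{hess}.
\end{proof}

We now replace $\Gamma_j$ by a smooth object. Put $v_{j,i}=\eta_\rho*\chi_{E_{j,i}}$ and
\[
\Net_j=\big\{z\in\R^2:\ \max_iv_{j,i}(z)\text{ is attained by at least two indices}\big\}.
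\]

\begin{lem}\label{smooth}
In the situation of Theorem \ref{blow}, $F_j(\Net_j)$ converges to $\Sigma$ in $C^1_{loc}$. That is, each point of $\R^2$ has a neighborhood $O$ and embeddings $\Psi_j:O\to\R^2$, converging to the inclusion in $C^1$, with $\Psi_j^{-1}(F_j(\Net_j))=\Sigma\cap O$ for large $j$.
\end{lem}

\begin{proof}
After rescaling, $v_{j,i}$ converges locally smoothly to $v_i=\eta*\chi_{M_i}$. Two non-empty sets $M_i,M_k$ lie on opposite sides of the line $\ell$ containing their common boundary, and the reflection $\hat z\mapsto\hat z^*$ in $\ell$ exchanges them. Therefore
\[
v_i(z)-v_k(z)=\int_{M_i}\big(\eta(z-\hat z)-\eta(z-\hat z^*)\big)\,d\hat z.
\]
Since $\eta$ is radially decreasing, this difference vanishes on $\ell$, is positive on $\overline{M_i}\setminus\overline{M_k}$, and has non-zero derivative normal to $\ell$ on $\overline{M_i}\cap\overline{M_k}$. In particular, $\max_iv_i(z)$ is attained exactly by the indices with $z\in\overline{M_i}$. For large $j$, only these indices can attain $\max_iv_{j,i}$ near $z$.

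If there is one such index, the rescaled $\Net_j$ misses a neighborhood of $z$. If there are two, it is locally the zero set of $v_{j,i}-v_{j,k}$, and the limit function has non-zero gradient. If there are three, say $1,2,3$, it is locally the preimage of a fixed union of three half-lines under $(v_{j,1}-v_{j,2},\,v_{j,2}-v_{j,3})$. The limit map has invertible differential at $z$, because the two gradients are normal to different half-lines of $\Sigma$. The inverse function theorem gives the claim.
\end{proof}

The centers $z_j$ are arbitrary. So Theorem \ref{blow} and Lemma \ref{smooth} give statements that are uniform over $B_2$: if one failed at points $z_j$ for infinitely many $j$, we would rescale there and contradict the model. We refer to this argument as \emph{blow-up}. It shows the following for large $j$.
\begin{itemize}
\item[(i)] In $U_2$, the set $\Net_j$ is a locally finite union of smooth embedded curves which meet only at triple junctions, with angles $2\pi/3+o(1)$. There are no junctions if $N=2$.
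\item[(ii)] Distinct junctions in $U_1$ are more than $2\rho$ apart.
\item[(iii)] The tangent varies by $o(1)$ along any piece of one of these curves that lies in $U_1$ and has length at most $100\rho$.
\end{itemize}

\section{Estimates at larger scales}\label{Large}

\begin{defi}\label{network}
A \emph{network} $\Net$ in an open set $U$ consists of a locally finite set of \emph{junctions} and a locally finite family of $C^1$ curves in $U$, called \emph{edges}, parametrized by arc length. Each edge is closed, or runs in both directions until it ends at a junction or tends to $\partial U$. Edges may touch or overlap. The sum of their length measures is denoted by $\|\Net\|$. An \emph{arc} is the restriction of an edge to a compact interval, shorter than a period if the edge is closed.

A sequence of networks $\Net_j$ in $U_1$ is \emph{$\beta$-controlled} if:
\begin{itemize}
\item[(N1)] the total number of ends of edges at junctions is bounded;
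\item[(N2)] at each junction, the unit tangents pointing into the edges have sum $o(1)$;
\item[(N3)] at any point common to two arcs, their directions agree modulo $\beta$ up to $o(1)$;
\item[(N4)] there are $\delta_j\to0$ and measures $\kappa_j$ on $\R^2$ of bounded mass such that every arc $\gamma:[a,b]\to U_1$ satisfies
\[
|\gamma'(b)-\gamma'(a)|^2\le(b-a)\,\kappa_j\big((\gamma[a,b])_{\delta_j}\big)+o(1).
\]
\end{itemize}
\end{defi}

\begin{thm}\label{control}
The networks $\Net_j$ of Section \ref{Small}, restricted to $U_1$, are $\pi/3$-controlled, and $\pi$-controlled if $N=2$. Moreover, $\|\Net_j\|\to\mu$ in $U_1$.
\end{thm}

\begin{proof}
Properties (N2) and (N3) follow from (i).

{\bf Step 1: the part of $\Gamma_j$ away from $\Net_j$.}
We claim that
\begin{equation}\label{stray}
\mu_j\big(B_2\setminus(\Net_j)_\rho\big)=o(\rho).
\end{equation}
If $z\in B_2\setminus(\Net_j)_\rho$, blow-up gives $\mu_j(B_{2\rho/3}(z))=o(\rho)$. By the coarea inequality, some circle $\partial B_s(z)$ with $\rho/3<s<2\rho/3$ misses $\Gamma_j$, and so lies in one phase. Lemma \ref{compare}, with one cell and $K=\emptyset$, gives $\mu_j(B_{\rho/3}(z))\le C\Delta t_j$. The set in \eqref{stray} is covered by $C\rho^{-2}$ such discs, and \eqref{scales} proves the claim.

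{\bf Step 2: convergence of measures.}
By blow-up, $|\eta_\rho*\mu_j-\eta_\rho*\|\Net_j\||=o(\rho^{-1})$ on $B_1$. Also by blow-up, $\mu_j(B_{3\rho}(z))\ge\rho$ for $z\in Z_j:=B_1\cap(\Net_j)_{2\rho}$. Integrating this over $Z_j$ gives $\mathcal L^2(Z_j)\le C\rho$. On $B_1\setminus Z_j$, the function $\eta_\rho*\|\Net_j\|$ vanishes, and the integral of $\eta_\rho*\mu_j$ tends to zero by \eqref{stray}. Thus $\eta_\rho*\mu_j-\eta_\rho*\|\Net_j\|\to0$ in $L^1(B_1)$, and $\|\Net_j\|\to\mu$ in $U_1$.

{\bf Step 3: the number of junctions.}
Let $A_j=\eta_\rho*(S\mu_j)$. For $|\phi|\le\chi_{B_2}$, the integral
\[
\int\phi\dv A_j\,dz=-\int S\nabla(\eta_\rho*\phi)\,d\mu_j
\]
is bounded by Lemma \ref{flux}. Hence $A_j$ and $\dv A_j$ are bounded in $L^1(B_2)$, and Lemma \ref{det} gives $\int_{B_{3/2}}\det A_j\le C$.

If $z\in U_1$ is a junction, blow-up at $z$ gives
\[
\int_{B_\rho(z)}\det A_j=\int_{B_1}\det\big(\eta*(S\,\H^1\mres\Sigma)\big)+o(1),
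\]
where $\Sigma$ consists of three half-lines from the origin at equal angles. The integral on the right does not depend on the orientation of $\Sigma$. It is positive, since the matrix is a positive multiple of the identity at the origin. The discs $B_\rho(z)$ are disjoint by (ii), and $\det A_j\ge0$. This proves (N1).

{\bf Step 4: the turning of an arc.}
Let $\gamma:[a,b]\to U_1$ be an arc of $\Net_j$. By (iii), we may assume that $b-a>100\rho$, and it suffices to estimate $\gamma'(b')-\gamma'(a')$ for $a'=a+20\rho$ and $b'=b-20\rho$. If $s\in[a',b']$, any model obtained by blow-up at $\gamma(s)$ contains an open segment of length $40$ centered at the origin and free of junctions. Its boundary meets $U_{20}$ only in this segment. Consequently,
\begin{equation}\label{alone}
\Net_j\cap B_{15\rho}(\gamma(s))\subset\gamma[s-16\rho,s+16\rho]\qquad\text{for }s\in[a',b'].
\end{equation}
As $\gamma$ is injective on $(a,b)$, it follows that the discs $B_{6\rho}(\gamma(a'))$ and $B_{6\rho}(\gamma(b'))$ are disjoint.

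Put $L=\gamma[a',b']$ and $\psi=\eta_\rho*\chi_{(L)_{2\rho}}$. Then $0\le\psi\le1$, $\psi=1$ on $(L)_\rho$, and $\spt\psi\subset(L)_{3\rho}$. Suppose that $z\in(\Net_j)_\rho$ and $\nabla\psi(z)\ne0$. Then $z$ is within $3\rho$ of some $\gamma(s)\in L$. By \eqref{alone} and (iii), it is within $\rho$ of some $\gamma(s')$ with $|s'-s|\le5\rho$. Since $\psi(z)<1$, we have $s'\notin[a',b']$, so $z$ lies in one of the two discs. By \eqref{stray} and $|\nabla\psi|\le C/\rho$, the complement of these discs contributes $o(1)$ to $\int S\nabla\psi\,d\mu_j$.

Now blow up at $\gamma(a')$, with $\gamma'(a')\to\tau$. The rescaled functions $\psi$ are bounded in $C^2$, so a subsequence converges in $C^1(B_6)$ to some $\psi_\infty$. We have $\psi_\infty(6\tau)=1$ and, by \eqref{alone}, $\psi_\infty(-6\tau)=0$. By Theorem \ref{blow}, the contribution of the first disc tends to
\[
\int_{-6}^6\tau\,\frac{d}{ds}\psi_\infty(s\tau)\,ds=\tau.
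\]
The same argument applies at $\gamma(b')$ with the opposite sign. Hence
\[
\int S\nabla\psi\,d\mu_j=\gamma'(a')-\gamma'(b')+o(1).
\]
Finally, $\spt\psi$ is covered by $C(b-a)/\rho$ discs of radius $4\rho$, each of $\mu_j$-measure at most $C\rho$ by Lemma \ref{compare}. Thus $\mu_j(\spt\psi)\le C(b-a)$, and Lemma \ref{flux} gives (N4) with $\kappa_j=C\lambda_j$ and $\delta_j=3\rho$.
\end{proof}

\section{Proofs of the main theorems}\label{Pr}

\begin{prop}\label{limit}
If $\{\Net_j\}$ is any $\beta$-controlled sequence of networks and $\|\Net_j\|$ converges to a Radon measure $\mu$ in $U_1$, then $\mu$ is $\beta$-regular in $U_1$.
\end{prop}

\begin{proof}
Take a point of $\spt\mu$ and move it to the origin.

{\bf Step 1: finitely many limit arcs.}
By (N4), we can fix a small $s_0>0$ such that, for large $j$, the unit tangent varies by less than $1/10$ along every arc of length at most $3s_0$. The chord of such an arc is at least $9/10$ of its length. Hence no closed edge is this short, and the maximal pieces of edges in $U_{s_0}$ are simple, nearly straight arcs of length less than $3s_0$. Their endpoints are junctions or lie on $\partial B_{s_0}$. Keep those that meet $B_{s_0/2}$. Each has an end at a junction or has length at least $s_0/2$, so their number is bounded.

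Pass to a subsequence for which the number of arcs and their incidences at junctions are fixed, and $\kappa_j\to\kappa$. By (N4) and the Arzel\`a--Ascoli argument, we may assume that each arc converges uniformly together with its unit tangent. The limit is either a point, with a single limiting direction, or a simple $C^1$ arc $\gamma$ satisfying
\[
|\gamma'(b)-\gamma'(a)|^2\le(b-a)\,\kappa(\gamma[a,b]).
\]
For every subdivision $t_0<\dots<t_m$ of its domain, it follows that
\[
\sum_{i=1}^m\frac{|\gamma'(t_i)-\gamma'(t_{i-1})|^2}{t_i-t_{i-1}}\le2\kappa(\R^2).
\]
The piecewise linear interpolants of $\gamma'$ are thus bounded in $W^{1,2}$, and $\gamma\in W^{2,2}$. In $U_{s_0/2}$, the measure $\mu$ is the sum of the length measures of the limit arcs.

{\bf Step 2: balance.}
Discard the arcs whose limits miss the origin. If the origin is an interior point of a limit arc, cut the approximating arcs at the corresponding parameter and regard the cut as a new junction with two ends. Each remaining arc is now either \emph{short}, converging to the origin, or \emph{long}, converging to an arc issuing from the origin. Near the origin, $\mu$ is the sum of the length measures of the limits of the long arcs. In particular, there is at least one long arc.

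Group the junctions that tend to the origin into \emph{clusters}, two being in the same cluster if a chain of short arcs joins them. For a cluster $Q$, let $\Theta_Q$ be the list of limiting initial unit tangents of the long arcs that start in $Q$. Sum (N2) over $Q$. The two ends of each short arc cancel in the limit, so
\begin{equation}\label{balance}
\sum_{\tau\in\Theta_Q}\tau=0.
\end{equation}
By (N3), the limiting directions of all arcs at $Q$, short or long, agree modulo $\beta$.

{\bf Step 3: the angles.}
Suppose that $\Theta_Q$ and $\Theta_{Q'}$ are non-empty and belong to different classes modulo $\beta$. Then they have no direction in common. By \eqref{balance}, $\Theta_Q$ cuts the unit circle into open intervals of length at most $\pi$, and $\Theta_{Q'}$ cannot lie in just one of them. So some two directions of $\Theta_Q$ separate some two directions of $\Theta_{Q'}$.

For small $s$ and large $j$, the four corresponding long arcs first reach $\partial B_s$ in the same cyclic order. Joining them through short arcs gives two paths in $B_s$ with alternating endpoints on $\partial B_s$. These paths must intersect. Along each of them the direction stays within $C\sqrt s+o(1)$ of the class of its cluster. For small $s$, this contradicts (N3) at a point of intersection. Hence all long arcs have the same limiting initial direction modulo $\beta$.

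{\bf Step 4: ordered graphs.}
Rotate so that one of these directions is $(1,0)$. The limits of the long arcs are nearly straight, so they are graphs of $W^{2,2}$ functions of $x$. Restricted to $[0,r]$ or $[-r,0]$ for small $r$, they satisfy (a) and (c) of Definition \ref{regular}. Summing \eqref{balance} over the clusters gives (b), which also shows that both sides are occupied.

It remains to order the functions on each side. Graphs with different initial slopes meet only at the origin. Two graphs $f,g$ with the same initial slope can meet only at an angle smaller than $\pi/6$. If this angle were non-zero, the approximating arcs would cross at nearly the same angle, contrary to (N3). So $\omega=f-g$ satisfies $\omega'=0$ wherever $\omega=0$. It follows that $|\omega|$ is $C^1$ and that the oscillation of $|\omega|'$ on any interval is at most the integral of $|\omega''|$ over it. Thus $\min\{f,g\}$ and $\max\{f,g\}$ are in $W^{2,2}$. Replacing $f,g$ by these two functions preserves (a)--(c) and the tangency at common points. Finitely many such replacements put the functions in order.
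\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{two}]
Let $t$ be one of the times fixed after Proposition \ref{scheme}. These times have full measure and do not depend on the center of the disc. Theorem \ref{control} and Proposition \ref{limit} show that $\|V_t\|$ is $\pi/3$-regular in every unit disc, and $\pi$-regular if $N=2$.
\end{proof}

For tangent flows we use the following compactness property.

\begin{lem}\label{closed}
Let $W_j$ be integral $1$-varifolds in an open set $U$ with $\beta$-regular weights and generalized mean curvatures $h_j$. If $\|W_j\|$ converges to a Radon measure $\mu$ and $\sup_j\int|h_j|^2\,d\|W_j\|<\infty$, then $\mu$ is $\beta$-regular.
\end{lem}

\begin{proof}
After translating and scaling, we may assume that $B_3\subset U$ and prove regularity in $U_1$. Call a point a junction of $W_j$ if the graphs in Definition \ref{regular} are not all tangent to one line there. Near any point, graphs with different initial directions meet only at that point. Graphs with the same initial direction meet at small angles, and hence tangentially, by regularity at the meeting point. So the junctions are locally finite.

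At any other point of the support, (b) gives $k_R=k_L$, and the graphs join into ordered $W^{2,2}$ graphs across the point. Such an ordered decomposition is determined by the measure, up to reversing the order. The local graphs therefore continue one another and form the edges of a network with length measure $\|W_j\|$. It satisfies (N2) and (N3) with no error.

By (b), the junctions contribute nothing to the first variation. Two $W^{2,2}$ graphs have the same curvature almost everywhere on the set where they coincide. Hence $\gamma''=h_j\circ\gamma$ almost everywhere on each edge, and the Cauchy--Schwarz inequality gives (N4) with $\kappa_j=|h_j|^2\|W_j\|$.

To prove (N1), apply Lemma \ref{det} to $A=\eta_\delta*(S\|W_j\|)$, $0<\delta<1$. The right-hand side is bounded independently of $j$ and $\delta$. Fix $j$ and a junction $z\in U_1$ with unit tangents $\tau_1,\dots,\tau_m$. As $\delta\to0$, the matrix $\delta A(z+\delta\,\cdot)$ converges on $B_{1/2}$ to a matrix that is at least a fixed positive multiple of $\sum_a\tau_a\otimes\tau_a$. Thus, with an absolute constant $c>0$,
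\[
\lim_{\delta\to0}\int_{B_{\delta/2}(z)}\det A\ \ge\ c\sum_{a<b}\det(\tau_a,\tau_b)^2\ \ge\ \tfrac34c\,(m-1),
\]
since at least $m-1$ pairs are non-parallel. Summing over the junctions gives (N1), and Proposition \ref{limit} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tangent}]
A tangent flow is a limit of parabolic rescalings $V^j_t$ of the flow, with locally uniformly bounded mass and with convergence of the weight measures at every time; see \cite{Ton}. Let $h_j$ be the mean curvature of $V^j_t$. Brakke's inequality with the test function $\phi^2$, where $\phi\in C_c^1(\R^2)$, gives
\[
\frac12\int_{t_1}^{t_2}\!\!\int\phi^2|h_j|^2\,d\|V^j_t\|\,dt\le\|V^j_{t_1}\|(\phi^2)+2\int_{t_1}^{t_2}\!\!\int|\nabla\phi|^2\,d\|V_t^j\|\,dt\le C.
\]
By Fatou's lemma, for almost every $t$ and every $R\in\mathbb N$, the integrals $\int_{U_R}|h_j|^2\,d\|V^j_t\|$ are bounded along a subsequence. For almost every $t$, all $V^j_t$ are integral and their weights are regular, by Theorem \ref{main} or \ref{two}. Lemma \ref{closed} completes the proof.
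\end{proof}

\section{Concluding remarks}\label{Final}

\subsection{Fixed boundary conditions}
The proof is local and uses the scheme only through the convergence $\mu_j\to\mu$ and Lemmas \ref{compare} and \ref{flux}. It therefore applies to any sequence of partitions with these properties. As noted in \cite[Section 7.1]{KT20}, a localized form of Proposition \ref{scheme} is available for the flows with fixed boundary of Stuvard--Tonegawa \cite{ST}. We have not repeated the verification for that scheme.

\subsection{Higher dimensions and degenerate junctions}
The good circle of Theorem \ref{blow} and the junction count are planar arguments. They do not recover the small scale description in higher dimensions given in \cite[Theorem 4.1]{KT20}, which Theorems \ref{main}--\ref{tangent} do not require. Like the original proof, ours treats one time at a time. It does not decide whether degenerate junctions or higher multiplicity can persist for a set of times of positive measure.

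\end{document}
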